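\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ell}{\mathrm L}
\newcommand{\BB}{\mathrm B}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
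\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp Conditions for Observability]{Sharp Conditions for the Observability of Non-autonomous Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For observation systems
\[
 \dot x(t)=-A(t)x(t),\qquad y(t)=C(t)x(t)
\]
on Banach spaces, an uncertainty principle with exponent $\gamma_1$ and a dissipation estimate with exponent $\gamma_2>\gamma_1$ are known to give final-state observability from every set of times of positive measure. We prove that it is enough for the set to contain a decreasing sequence with $\sum_k(\gamma_1/\gamma_2)^k\log^+(1/(t_k-t_{k+1}))<\infty$, and that this condition is optimal. It is necessary and sufficient for each uniformly strongly elliptic equation on $\Ell^p(\R^d)$ observed on a thick set that misses a ball, and for these equations we also characterize the admissible measures in time. Next, we consider moving observation sets that are mean thick at scale $L(\tau)$ on every time interval of length $\tau$. This property guarantees observability if and only if $\log L$ is integrable. Finally, we show that no condition on moving sets which is independent of the operator, or invariant under bi-Lipschitz maps, is equivalent to observability.
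\end{abstract}
\maketitle

\section{Introduction}

Fix a time horizon $T>0$ and Banach spaces $X$ and $Y$. This article deals with systems
\begin{equation}\label{eq:system}
 \dot x(t)=-A(t)x(t),\quad x(0)=x_0\in X,\qquad y(t)=C(t)x(t),\quad t\in[0,T],
\end{equation}
where the first equation is solved by an evolution family and the operators $C(t)\colon X\to Y$ are bounded. We want to know at which times one has to measure $y$ in order to bound the final state. More precisely, we ask for which sets $E\subseteq[0,T]$ all solutions satisfy
\begin{equation}\label{eq:obsE}
 \norm{x(T)}_X\le C_\obs\sup_{t\in E}\norm{y(t)}_Y,
\end{equation}
and for which finite Borel measures $\mu$ on $[0,T]$ they satisfy
\begin{equation}\label{eq:obsmu}
 \norm{x(T)}_X\le C_\obs\norm{y}_{\Ell^r(\mu;Y)}.
\end{equation}

The usual route to such estimates goes back to Lebeau and Robbiano \cite{LR}. It combines an uncertainty principle for low frequencies with a dissipation estimate for high frequencies. Miller \cite{Mi} and Phung and Wang \cite{PW} used telescoping sums for this purpose, and the latter reached sets $E$ of positive Lebesgue measure. Abstract versions for non-autonomous systems are due to Beauchard, Egidi and Pravda-Starov \cite{BEP} in Hilbert spaces and to Bombach, Gabel, Seifert and Tautenhahn \cite[Theorem~3.3]{BGST} in Banach spaces. Gabel and Seelmann \cite{GS} unified the two. All three results need $|E|>0$. For the heat equation on compact manifolds, Burq and Moyano \cite{BM} obtained observability along sequences of times whose gaps decrease at most geometrically. We are not aware of an earlier necessary and sufficient condition on $E$, even for the heat equation.

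\subsection{Abstract Observability and Observation Times}
Let $\gamma_1$ and $\gamma_2$ be the frequency exponents in the uncertainty principle and in the dissipation estimate, and let $q=\gamma_2/\gamma_1>1$. Our main result, Theorem~\ref{thm:main}, can be summarized as follows.
\begin{quote}\itshape
The estimate \eqref{eq:obsE} holds if $E$ contains times $t_0>t_1>\dots$ with
\[
 \sum_{k\ge0}q^{-k}\log^+\frac1{t_k-t_{k+1}}<\infty,
\]
and for every other set $E$ it can fail.
\end{quote}
The failure is shown whenever the time exponent $\gamma_3$ in the dissipation estimate is at least one, which covers the elliptic and Ornstein--Uhlenbeck equations of \cite{BGST}. The condition allows doubly exponentially small gaps and holds for all sets of positive Hausdorff dimension. There is a corresponding condition for \eqref{eq:obsmu}, and \cite[Theorem~3.3]{BGST} is the special case $\mu=\1_E\dd t$.

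The conditions are also sharp for individual equations. Consider
\begin{equation}\label{eq:parabolic}
 \dot u=-\sum_{|\alpha|\le m}a_\alpha(t)\partial^\alpha u\quad\text{in }\Ell^p(\R^d),
\end{equation}
uniformly strongly elliptic with $a_\alpha\in\Ell^\infty(0,T)$, and observe on a thick set that misses some ball. Then our conditions with $q=m$ are \emph{equivalent} to \eqref{eq:obsE} and, for $r<\infty$, to \eqref{eq:obsmu}; see Theorem~\ref{thm:times}. To prove necessity we move the pole of the fundamental solution backwards in time. This is Runge's classical device. It was used for parabolic equations in \cite{EGP}, and Koenig \cite{Koe} used Runge's theorem to disprove observability. For other quantitative Runge theorems see \cite{DK}. The version needed here, Proposition~\ref{prop:pole}, gives a cost that matches the positive result.

\subsection{Moving Observation Sets}
A fixed set $\Omega\subseteq\R^d$ is an observation set for the heat equation exactly if it is thick \cite{EV,WWZZ}. For moving sets $\Omega(t)$, thickness on a set of times of positive measure is sufficient and mean thickness is necessary \cite{BEP,BGST,GS}. In \cite[Remark~4.11]{BGST} it is asked whether mean thickness suffices, or else which condition on the sets is equivalent to observability. Alphonse and Martin \cite{AM} showed that mean thickness characterizes a weaker form of observability. Recently, Wang and Zhang \cite{WZ} proved that it does not imply observability for the heat equation on $\R$. Our Theorem~\ref{thm:moving} determines how much more is needed.
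\begin{quote}\itshape
Suppose that $(\Omega(t))$ is mean thick with a fixed density and at scale $L(\tau)$ on every time interval of length $\tau$. This forces observability of \eqref{eq:parabolic} if and only if $\int_0^T\log L(\tau)\dd\tau<\infty$.
\end{quote}
None of the sets $\Omega(t)$ has to be thick. In Theorem~\ref{thm:nogo} we then show that a condition on the sets alone cannot close the gap completely: observability from a moving family is not preserved by bi-Lipschitz maps of space, nor by passing from $\partial_x^2$ to $a(t)\partial_x^2$. We do not give an operator-dependent criterion for arbitrary moving families.

\subsection{Null-controllability}
In Hilbert spaces, observability is equivalent to null-controllability of the time-reversed adjoint system. Our estimates thus give controls acting at a sequence of instants or on a moving support. In particular, the heat equation is null-controllable in any time from the dilating supports of \cite{BEP}. This question was left open there and in \cite{AM}; see Example~\ref{ex:dilation}.

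\subsection{Outline}
Section~\ref{sec:prelim} introduces the conditions on sets and measures, and Section~\ref{sec:abstract} contains the abstract theorem. Elliptic operators are treated in Section~\ref{sec:elliptic} for fixed observation sets and in Section~\ref{sec:moving} for moving ones. The kernel estimates and the approximation result are proved in the appendix.

\section{Evolution Families and Sets of Times}\label{sec:prelim}

An \emph{evolution family} on $X$ is a family $(U(t,s))_{0\le s\le t\le T}$ in $\cL(X)$ with $U(s,s)=\id$ and $U(t,s)U(s,s')=U(t,s')$. By a solution of \eqref{eq:system} we mean $x(t)=U(t,0)x_0$. We name the following conditions after the similar small divisor condition of Brjuno \cite{Br}. As usual, $\log^+=\max\{\log,0\}$.

\begin{defn}[Brjuno Conditions]\label{def:brjuno}
Let $q>1$.
\begin{enumerate}[(a)]
\item A sequence $t_0>t_1>\dots$ in $[0,T]$ is \emph{$q$-Brjuno} if
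\[
 \fB\coloneqq\sum_{k\ge0}q^{-k-1}\log^+\frac1{t_k-t_{k+1}}<\infty.
\]
A set $E\subseteq[0,T]$ is \emph{$q$-Brjuno} if it contains such a sequence.
\item A finite Borel measure $\mu$ on $[0,T]$ is \emph{$q$-Brjuno} if there are $\omega\ge1$ and compact intervals $J_k\subseteq[0,T]$, $k\ge0$, with $\max J_{k+1}<\min J_k$ and
\[
 \sum_{k\ge0}q^{-k}\log^+\frac1{\dist(J_k,J_{k+1})}<\infty,\qquad \mu(J_k)\ge\exp(-\e^{\omega q^k}).
\]
\end{enumerate}
\end{defn}

Both conditions are invariant under rescaling of time. The intervals $J_k$ may be points.

\begin{lem}\label{lem:brjuno}
Let $q>1$ and $E\subseteq[0,T]$.
\begin{enumerate}[(a)]
\item If $\overline E$ is $q$-Brjuno, then so is $E$.
\item If $E$ has positive Hausdorff measure for the gauge $h(\delta)=(\log\log\frac1\delta)^{-1-\eps}$ with some $\eps>0$, then $E$ is $q$-Brjuno.
\item If $\mu\ne0$ and $\mu(I)\le C|I|^\theta$ for some $C,\theta>0$ and all intervals $I$, then $\mu$ is $q$-Brjuno.
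\end{enumerate}
\end{lem}

\begin{proof}
(a) Move each term of a $q$-Brjuno sequence in $\overline E$ into $E$, by at most a third of its distance to the neighbouring terms.

(b) Suppose that $E$ is not $q$-Brjuno. Fix $j\in\N$ and put $\delta_k=\exp(-q^{(k+j)/2})$, $t_0=\max\overline E$ and $t_{k+1}=\max(\overline E\cap[0,t_k-\delta_k])$. An infinite sequence of this kind would be $q$-Brjuno. By (a) the recursion therefore stops, and the intervals $[t_k-\delta_k,t_k]$ cover $E$. Since $\sum_kh(\delta_k)\to0$ as $j\to\infty$, the Hausdorff measure of $E$ vanishes.

(c) Choose $r_k$ with $\mu([0,r_k])=2^{-k}\mu([0,T])$ and let $J_k=[r_{2k+1},r_{2k}]$. Then $\mu(J_k)\ge c4^{-k}$ and $\dist(J_k,J_{k+1})\ge c4^{-k/\theta}$ for some $c>0$.
\end{proof}

\begin{example}\label{ex:sets}
For $\theta>1$, the set $\{T\exp(-\theta^k):k\ge0\}$ is $q$-Brjuno if and only if $\theta<q$. Indeed, the $k$-th gap of any decreasing sequence in this set is at most $T\exp(-\theta^k)$, and the full sequence has gaps of this order. The range of an increasing sequence is never $q$-Brjuno.
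\end{example}

\section{Observability for Evolution Families on Arbitrary Sets in Time}\label{sec:abstract}

We work with the hypothesis of \cite{BGST} in the more general form of \cite{GS}, but for an arbitrary set $E$.

\begin{hypo}\label{hypo}
Let $E\subseteq[0,T]$, let $(U(t,s))$ be an evolution family on $X$, and let $C(t)\in\cL(X,Y)$ for $t\in E$. Suppose that all $U(t,s)$ and $C(t)$ have norm at most $M$. Let $(P_\lambda)_{\lambda>0}$ be in $\cL(X)$, let $d_0,\dots,d_3,\gamma_1,\gamma_2,\gamma_3>0$ and $\gamma_4\ge0$, and assume that $q\coloneqq\gamma_2/\gamma_1>1$. For all $\lambda>0$ and $x\in X$, suppose that
\begin{align}
 \norm{P_\lambda x}&\le d_0\e^{d_1\lambda^{\gamma_1}}\norm{C(t)P_\lambda x},&&t\in E,\label{eq:UP}\\
 \norm{(\id-P_\lambda)U(t,s)x}&\le d_2\max\{1,(t-s)^{-\gamma_4}\}\e^{-d_3\lambda^{\gamma_2}(t-s)^{\gamma_3}}\norm x,&&0\le s<t\le T.\label{eq:DE}
\end{align}
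\end{hypo}

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hypo}.
\begin{enumerate}[(a)]
\item There is $K$, depending only on $M$ and the constants $d_i,\gamma_i$, such that
\[
 \norm{x(T)}\le\exp\bigl(K\e^{\omega+\gamma_3\fB}\bigr)\sum_{k\ge0}\exp(-\e^{\omega q^k})\,\norm{C(t_k)x(t_k)}
\]
for all $q$-Brjuno sequences $(t_k)$ in $E$, all $\omega\ge1$ and all solutions $x$. In particular, \eqref{eq:obsE} holds if $E$ is $q$-Brjuno.
\item Let $\mu$ be a $q$-Brjuno measure concentrated on $E$, and let $t\mapsto\norm{C(t)x(t)}$ be $\mu$-measurable for all solutions. Then \eqref{eq:obsmu} holds for all $r\in[1,\infty]$.
\end{enumerate}
Conversely, let $0<\gamma_1<\gamma_2$ and $\gamma_3\ge1$, and suppose that $E$ is not $\gamma_2/\gamma_1$-Brjuno. Then some system satisfies Hypothesis~\ref{hypo} with these exponents and $\gamma_4=0$, but violates \eqref{eq:obsE} for every $C_\obs$.
\end{thm}

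\begin{proof}[Proof of (a) and (b)]
(a) Write $\tau_k=t_k-t_{k+1}$, $h_k=\log^+(1/\tau_k)$, $F_k=\norm{x(t_k)}$ and $G_k=\norm{C(t_k)x(t_k)}$. For $D\ge1$ define
\[
 a_k=D\exp\Bigl(\omega q^k+\gamma_3\sum_{j\ge k}q^{k-j-1}h_j\Bigr).
\]
These numbers are finite because $\fB<\infty$. They satisfy
\[
 a_k^q\tau_k^{\gamma_3}\ge a_k^q\e^{-\gamma_3h_k}=D^{q-1}a_{k+1},\qquad a_k\ge D(1+\gamma_3h_k/q),\qquad a_k\ge\e^{\omega q^k}.
\]
Choose $\lambda$ with $d_1\lambda^{\gamma_1}=a_k$. Split $x(t_k)$ by means of $P_\lambda$, and apply \eqref{eq:UP} at $t_k$ and \eqref{eq:DE} on $[t_{k+1},t_k]$. This gives
\begin{align*}
 F_k&\le d_0\e^{a_k}G_k+(1+Md_0)\e^{a_k}\norm{(\id-P_\lambda)x(t_k)}\\
 &\le d_0\e^{a_k}G_k+(1+Md_0)d_2\e^{\gamma_4h_k}\exp\bigl(a_k-d_3d_1^{-q}D^{q-1}a_{k+1}\bigr)F_{k+1}.
\end{align*}
Fix $D$, depending only on $M,d_i,\gamma_i$, so large that $d_3d_1^{-q}D^{q-1}\ge3$ and that $d_0$ and $(1+Md_0)d_2\e^{\gamma_4h_k}$ are at most $\e^{a_k}$. Then
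\[
 \e^{-3a_k}F_k\le\e^{-a_k}G_k+\e^{-3a_{k+1}}F_{k+1}.
\]
Since $(F_k)$ is bounded and $a_k\to\infty$, summation yields $F_0\le\e^{3a_0}\sum_k\e^{-a_k}G_k$. The claim follows from $\norm{x(T)}\le MF_0$ and $a_0=D\e^{\omega+\gamma_3\fB}$.

(b) As $\mu$ is finite, it suffices to treat $r=1$. Take $J_k$ and $\omega$ from Definition~\ref{def:brjuno}. Given a solution, choose $t_k\in J_k\cap E$ with $\mu(J_k)\norm{y(t_k)}\le\int_{J_k}\norm y\dd\mu$. Since $t_k-t_{k+1}\ge\dist(J_k,J_{k+1})$, the sum $\fB$ is bounded independently of the solution. The series in (a) is at most $\int\norm y\dd\mu$.
\end{proof}

\begin{proof}[Proof of the converse]
We may assume that $T=1$ and, by Lemma~\ref{lem:brjuno}(a), that $E$ is closed. Fix $N\in\N$ and put $t_0=1$, $\lambda_0=N$. As long as possible, define
\[
 t_{k+1}=\max\bigl(E\cap[0,t_k-\lambda_k^{1-q}]\bigr),\qquad\lambda_{k+1}=8(t_k-t_{k+1})\lambda_k^q\ge8\lambda_k.
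\]
We have
\[
 q^{-k-1}\log\frac1{t_k-t_{k+1}}=q^{-k}\log\lambda_k-q^{-k-1}\log\lambda_{k+1}+q^{-k-1}\log8,
\]
so an infinite run would produce a $q$-Brjuno sequence $(t_k)_{k\ge1}$ in $E$. Hence there is a last index $l$, and the intervals $(t_k-\lambda_k^{1-q},t_k]$, $0\le k\le l$, cover $E$.

Equip $\C^{l+1}$ with the maximum norm. Let $U(t,s)=\operatorname{diag}(\e^{-(t-s)\lambda_j^q})$, and let $P_\lambda$ project onto the coordinates with $\lambda_j\le\lambda^{\gamma_1}$. As $\gamma_3\ge1$, \eqref{eq:DE} holds with $d_2=d_3=1$ and $\gamma_4=0$. Consider the solution
\[
 x_j(t)=\exp\bigl(\lambda_j+(t_j-t)\lambda_j^q\bigr),\qquad0\le j\le l.
\]
Let $t\in E\cap(t_k-\lambda_k^{1-q},t_k]$. Then $x_k(t)\ge\e^{\lambda_k}$, and $x_j(t)\le\e^{2\lambda_j}$ for $j\ge k$. For $j<k$,
\[
 \log x_j(t)\le2\lambda_j+\sum_{i=j}^{k-1}(t_i-t_{i+1})\lambda_i^q\le\frac{\lambda_k}4+\frac{\lambda_k}7<\lambda_k.
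\]
Thus there is an index $i=i(t)$ with $\norm{x(t)}=x_i(t)\le\e^{2\lambda_i}$. Define
\[
 C(t)v=v-(1-\e^{-2\lambda_i})\,v_i\,\frac{x(t)}{x_i(t)}.
\]
Then $\norm{C(t)}\le2$ and $\norm{C(t)x(t)}\le1$, whereas $\norm{x(1)}\ge\e^N$.

To check \eqref{eq:UP}, let $v=P_\lambda v$. If $v_i=0$, then $C(t)v=v$. Otherwise $\lambda_i\le\lambda^{\gamma_1}$, and $(C(t)v)_i=\e^{-2\lambda_i}v_i$ gives
\[
 \norm v\le\norm{C(t)v}+|v_i|\le2\e^{2\lambda^{\gamma_1}}\norm{C(t)v}.
\]
No constant depends on $N$, so the $c_0$-direct sum of these systems over $N\in\N$ has the required properties.
\end{proof}

\begin{rem}\label{rem:cost}
By Lemma~\ref{lem:brjuno}(c), part (b) applies to $\mu=\1_E\dd t$ whenever $|E|>0$. For $E=[0,T]$ with $T\le1$, take $J_k=[2^{-2k-1}T,2^{-2k}T]$, choose $t_k$ as in the proof of (b), and use (a) with $\omega=1$. Then $\fB\le\frac1{q-1}\log\frac1T+C$, and we recover the known bound
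\[
 C_\obs\le\exp\bigl(CT^{-\gamma_1\gamma_3/(\gamma_2-\gamma_1)}\bigr).
\]
The theorem also applies, with $q=2$, to the Ornstein--Uhlenbeck equations in \cite[Section~5]{BGST}, for which Hypothesis~\ref{hypo} is verified there.
\end{rem}

\section{Observation Times for Non-autonomous Elliptic Operators}\label{sec:elliptic}

\subsection{Non-autonomous Elliptic Operators}
Let $\fa(t,\xi)=\sum_{|\alpha|\le m}a_\alpha(t)(\ii\xi)^\alpha$ with $a_\alpha\in\Ell^\infty(0,T)$. We assume throughout that $\fa$ is uniformly strongly elliptic, that is, $\re\sum_{|\alpha|=m}a_\alpha(t)(\ii\xi)^\alpha\ge c|\xi|^m$ with $c>0$. In particular, $m\ge2$ is even. For $s<t$ put
\[
 \Phi_{t,s}=\int_s^t\fa(\sigma,\cdot)\dd\sigma,\qquad\Gamma_{t,s}=\cF^{-1}\e^{-\Phi_{t,s}},\qquad U(t,s)f=\Gamma_{t,s}*f.
\]
This defines the evolution family of \eqref{eq:parabolic} on $\Ell^p(\R^d)$ for $p\in[1,\infty]$. It is strongly continuous on the Schwartz space \cite[Corollary~A.4]{BGST}. We write $u(t)=U(t,0)u_0$, and $\norm\cdot_p$ for the norm of $\Ell^p(\R^d)$. From now on, $c$ and $C$ denote positive constants that may change from line to line and may depend on $\fa$, $d$ and $T$.

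The decay of the kernels is described by
\[
 g_\sigma(z)=\bigl(|z|^m/\sigma\bigr)^{1/(m-1)},\qquad\sigma>0,
\]
where $z$ is a vector or a number. The next two statements are proved in Appendix~\ref{app}. The first is a standard Gaussian bound; compare \cite[Lemma~A.2]{BGST}.

\begin{lem}\label{lem:kernel}
The kernel $\Gamma_{t,s}$ is entire, and with $\sigma=t-s$ we have
\begin{equation}\label{eq:kernel}
 |\Gamma_{t,s}(x+z)|\le C\sigma^{-d/m}\e^{Cg_\sigma(z)-cg_\sigma(x)},\qquad x\in\R^d,\ z\in\C^d.
\end{equation}
There is $c_*>0$ such that $\int_{|x|\ge R}|\Gamma_{t,s}|\le C\e^{-c_*g_\sigma(R)}$ for all $R\ge0$. In particular, $\norm{U(t,s)}\le C$ and
\begin{equation}\label{eq:offdiag}
 \norm{U(t,s)f}_{\Ell^p(S)}\le C\e^{-c_*g_{t-s}(R)}\norm f_p\qquad\text{if }\dist(S,\supp f)\ge R.
\end{equation}
\end{lem}

The second says at what cost a fundamental solution can be imitated by earlier ones whose poles lie in a prescribed small ball. We write $\norm\kappa$ for the total variation of a measure $\kappa$.

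\begin{prop}\label{prop:pole}
There is $K_0\ge1$, depending only on $\fa$, $d$ and $T$, with the following property. Let $0\le s'\le s<t\le T$, $\delta=t-s$, $\tau=t-s'$ and $n\ge1+\log(\tau/\delta)$. Put $\nu=n\tau/\delta$ and define $R>0$ by $g_\tau(R)=\nu$. Then, for $|y|\le R$ and $0<\beta\le R$, there is a complex measure $\kappa$ on $\overline\BB(y,\beta)$ with
\[
 \norm{\Gamma_{t,s'}*\kappa-\Gamma_{t,s}}_1\le\e^{-n}\qquad\text{and}\qquad\norm\kappa\le(\e R/\beta)^{K_0\nu}.
\]
\end{prop}

\subsection{Observability}
A measurable set $\Omega\subseteq\R^d$ is \emph{thick} if there are $L,\rho>0$ with $|\Omega\cap(x+(0,L)^d)|\ge\rho L^d$ for all $x\in\R^d$.

\begin{thm}\label{thm:times}
Let $p\in[1,\infty]$, let $\Omega$ be thick and disjoint from some ball, and consider \eqref{eq:parabolic} with $C(t)u=u|_\Omega\in\Ell^p(\Omega)$.
\begin{enumerate}[(a)]
\item For $E\subseteq[0,T]$, the estimate \eqref{eq:obsE} holds if and only if $E$ is $m$-Brjuno.
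\item For a finite Borel measure $\mu$ on $[0,T]$ and $r\in[1,\infty)$, the estimate \eqref{eq:obsmu} holds if and only if $\mu$ is $m$-Brjuno.
\end{enumerate}
\end{thm}

\begin{rem}
By Example~\ref{ex:sets}, the times $T\exp(-3^k)$ suffice for $\dot u=-\Delta^2u$ but not for $\dot u=\Delta u$. The ball cannot be dispensed with: if $\Omega$ is open and dense and $p=\infty$, then a single positive time suffices.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:times}]
For thick $\Omega$, Hypothesis~\ref{hypo} holds on $[0,T]$ with $\gamma_1=\gamma_3=1$ and $\gamma_2=m$. This is shown in the proof of \cite[Theorem~4.8]{BGST}. The observation is continuous on $(0,T]$, so sufficiency follows from Theorem~\ref{thm:main}.

Now suppose that $E$, respectively $\mu$, is not $m$-Brjuno. We may assume that $T=1$, that $E$ is closed, and that $\Omega\cap\BB(0,\varrho)=\emptyset$ with $0<\varrho\le1$. Put $\beta_k=2^{-k-2}\varrho$ and $\varrho_k=\varrho-2\beta_k$, so that $\varrho_{k+1}=\varrho_k+\beta_k$. Fix $\eps\in(0,1]$ with $c_*g_{2\eps}(1)\ge2$. The constant $K\ge2$ below is fixed in Step~2 and does not depend on the large parameter $n_0$.

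\emph{Step 1: Selection of times.} Let $t_0=1$. Given $t_k$ and $n_k$, put $\delta_k=\eps\beta_k^mn_k^{1-m}$, and stop if $t_k\le2\delta_k$. Otherwise let
\[
 S_k=E\cap[0,t_k-\delta_k]\qquad\text{or}\qquad S_k=\Bigl\{t\in[0,t_k-\delta_k]:\mu\bigl([t,\tfrac{t+t_k}2]\bigr)\ge\exp(-n_k^{2m+3})\Bigr\}
\]
in case (a) or (b), respectively. The set $S_k$ is compact, in case (b) by upper semicontinuity. Define
\[
 t_{k+1}=\max(S_k\cup\{0\}),\qquad\tau_k=t_k-t_{k+1}\ge\delta_k,\qquad n_{k+1}=Kn_k\frac{\tau_k}{\delta_k}\log n_k.
\]
For large $n_0$ we have
\begin{equation}\label{eq:sizes}
 2n_k\le n_{k+1}\le n_k^{2m+2},\qquad\beta_k^{-1}\le n_k,\qquad\delta_k^{-1}\le n_k^{2m},\qquad2\delta_{k+1}\le\delta_k.
\end{equation}

We claim that the procedure stops. Suppose that it does not, so that $t_{k+1}\in S_k$ for all $k$. By definition,
\[
 \log n_{k+1}=m\log n_k-\log(1/\tau_k)+e_k,\qquad e_k=\log\bigl(K\eps^{-1}\beta_k^{-m}\log n_k\bigr),
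\]
and $e_k=O(k+1)$ by \eqref{eq:sizes}. Dividing by $m^{k+1}$ and summing, we find that
\[
 m^{-j}\log n_j+\sum_{k<j}m^{-k-1}\log(1/\tau_k)
\]
is bounded in $j$. Both terms are nonnegative, so each is bounded. In case (a), $(t_k)_{k\ge1}$ is then an $m$-Brjuno sequence in $E$. In case (b), the intervals $J_k=[t_{k+1},(t_k+t_{k+1})/2]$ have $\dist(J_k,J_{k+1})=\tau_{k+1}/2$ and $\mu(J_k)\ge\exp(-n_k^{2m+3})\ge\exp(-\e^{\omega m^k})$ for some $\omega$. Both conclusions contradict our assumption.

Let $l\ge1$ be the index at which the procedure stops, and let $I_k=(t_{k+1},t_k-\delta_k)$ for $k<l$. In case (a), $I_k\cap E=\emptyset$. In case (b), let $t\in I_k$ and $t^{(i)}=t_k-2^{-i}(t_k-t)$ for $i\ge0$. At most $1+\log_2(1/\delta_k)$ of these points lie in $[t,t_k-\delta_k]$. They do not belong to $S_k$, and the corresponding intervals $[t^{(i)},t^{(i+1)}]$ cover $[t,t_k-\delta_k]$. Hence
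\begin{equation}\label{eq:gapmass}
 \mu(I_k)\le(1+2m\log_2n_k)\exp(-n_k^{2m+3}).
\end{equation}

\emph{Step 2: Construction of solutions.} Put $s_k=t_k-2\delta_k$ for $k<l$ and $s_l=0$. We construct $f_k\in\Ell^p(\R^d)$, supported in $\overline\BB(0,\varrho_k)$ and with $\norm{f_k}_p\le\e^{n_k}$, such that $w_k(t)=U(t,s_k)f_k$ satisfies
\begin{equation}\label{eq:close}
 \norm{w_{k+1}(t)-w_k(t)}_p\le C\e^{-n_k},\qquad t\ge t_k-\delta_k.
\end{equation}
Since $c_*g_{2\delta_k}(\beta_k)\ge2n_k$, every such $f_k$ satisfies, by \eqref{eq:offdiag},
\begin{equation}\label{eq:hidden}
 \norm{w_k(t)}_{\Ell^p(|x|>\varrho_{k+1})}\le C\e^{-n_k},\qquad s_k\le t\le t_k.
\end{equation}
Start with a fixed $f_0\in\mathrm C_{\mathrm c}^\infty(\BB(0,\varrho/2))$ of norm one, and suppose that $f_k$ is given for some $k<l$.

If $s_{k+1}\ge s_k$, let $f_{k+1}=\1_{\BB(0,\varrho_{k+1})}w_k(s_{k+1})$. Its norm is at most $C\e^{n_k}\le\e^{n_{k+1}}$, and \eqref{eq:close} follows from \eqref{eq:hidden}.

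If $s_{k+1}<s_k$, apply Proposition~\ref{prop:pole} with $(s',s,t)=(s_{k+1},s_k,t_k-\delta_k)$, $n=2n_k$, $y=0$ and $\beta=\min\{\beta_k,R\}$. Here $\delta=\delta_k$ and $\tau\le\tau_k-\delta_k+2\delta_{k+1}\le\tau_k$. By \eqref{eq:sizes}, the hypothesis on $n$ holds, and $R\le\nu\le2n_k\tau_k/\delta_k$ gives $\log(\e R/\beta)\le C\log n_k$. The function $f_{k+1}=\kappa*f_k$ is supported in $\overline\BB(0,\varrho_{k+1})$. For a suitable $K$,
\[
 \log\norm{f_{k+1}}_p\le n_k+CK_0n_k\frac{\tau_k}{\delta_k}\log n_k\le n_{k+1}.
\]
By Young's inequality, $w_{k+1}-w_k$ has norm at most $\e^{-n_k}$ at time $t_k-\delta_k$, which gives \eqref{eq:close}.

\emph{Step 3: Conclusion.} The function $u=w_l$ is a solution on $[0,1]$. By \eqref{eq:close}, $\norm{u(t)-w_k(t)}_p\le C\e^{-n_0}$ for $k<l$ and $t\ge t_k-\delta_k$. Together with \eqref{eq:hidden}, this yields
\[
 \norm{u(t)}_{\Ell^p(\Omega)}\le C\e^{-n_0}\qquad\text{for }t\in[0,t_l]\cup\bigcup_{k<l}[t_k-\delta_k,t_k].
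\]
Every other time lies in some $I_k$, where $\norm{u(t)}_p\le C\e^{n_{k+1}}\le C\exp(n_k^{2m+2})$. In case (a) these times are not observed. In case (b), their total contribution to $\int\norm{u(t)}^r_{\Ell^p(\Omega)}\dd\mu$ tends to zero as $n_0\to\infty$, by \eqref{eq:gapmass} and $n_k\ge2^kn_0$. Thus the observation tends to zero in both cases, while
\[
 \norm{u(1)}_p\ge\norm{U(1,1-2\delta_0)f_0}_p-C\e^{-n_0}\longrightarrow1.\qedhere
\]
\end{proof}

\section{Observability from Moving Sets}\label{sec:moving}

We return to Lebesgue measure in time and consider families $(\Omega(t))_{t\in[0,T]}$ for which $(t,x)\mapsto\1_{\Omega(t)}(x)$ is measurable. We call \eqref{eq:parabolic} \emph{observable on $[T_0,T_1]$} if $\norm{u(T_1)}_p$ is bounded by a constant times the $\Ell^r(T_0,T_1)$-norm of $t\mapsto\norm{u(t)}_{\Ell^p(\Omega(t))}$.

\subsection{Mean Thickness on Short Intervals}

\begin{defn}[Thickness Profile]
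Let $\rho\in(0,1]$. For $L>0$, the family is \emph{mean $(L,\rho)$-thick} on an interval $I$ if
\[
 \int_I|\Omega(t)\cap(x+(0,L)^d)|\dd t\ge\rho L^d|I|\qquad\text{for all }x\in\R^d.
\]
For a function $L\colon(0,T]\to[1,\infty)$, the family has \emph{profile $(L,\rho)$} if it is mean $(L(|I|),\rho)$-thick on every interval $I\subseteq[0,T]$ of positive length.
\end{defn}

\begin{thm}\label{thm:moving}
Let $L\colon(0,T]\to[1,\infty)$ be nonincreasing and $p,r\in[1,\infty]$.
\begin{enumerate}[(a)]
\item If $\int_0^T\log L(\tau)\dd\tau<\infty$, then, for every $\rho$ and every family with profile $(L,\rho)$, equation \eqref{eq:parabolic} is observable on every subinterval of $[0,T]$.
\item If $\int_0^T\log L(\tau)\dd\tau=\infty$, then there are $\rho>0$ and a family with profile $(L,\rho)$ for which \eqref{eq:parabolic} is not observable on $[0,T]$.
\end{enumerate}
\end{thm}

Part (a) rests on the following estimate. For second order equations in $\Ell^2$ with coefficients analytic in time, a weak observability estimate from mean thick families was proved in \cite{AM}. Our argument needs no regularity in time. It uses Remez-type propagation of smallness in space, in the spirit of \cite{Kov}, at times that depend on the point.

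\begin{prop}\label{prop:weak}
For $\rho\in(0,1]$ there is $K_1\ge1$ with the following property. If the family is mean $(L,\rho)$-thick on $I=[s,s+\tau]$ and $b\ge K_1(1+g_\tau(L))$, then
\[
 \norm{u(s+\tau)}_p\le\frac{\e^{K_1b}}\tau\int_I\norm{u(t)}_{\Ell^p(\Omega(t))}\dd t+\e^{-b}\norm{u(s)}_p.
\]
\end{prop}

\begin{proof}
In this proof, constants may depend on $\rho$. Let $R\ge2\sqrt d\,L$ satisfy $\nu\coloneqq g_\tau(R)\ge1$, and put $B_x=\BB(x,R)$ and $\rho'=2^{-d}\rho/3$. The cubes of a grid of mesh $L$ that meet $\BB(x,R/2)$ lie in $B_x$. Therefore $\int_I|\Omega(t)\cap B_x|\dd t\ge3\rho'\tau|B_x|$, and the set
\[
 I_x=\{t\in[s+\rho'\tau,s+\tau):|\Omega(t)\cap B_x|\ge\rho'|B_x|\}
\]
has measure at least $\rho'\tau$. By \eqref{eq:kernel}, for $t\in I_x$ and $z\in\C^d$,
\[
 |u(t,x+z)|\le C\e^{Cg_\tau(z)}V(x),\qquad\text{where }V=\tau^{-d/m}\e^{-cg_\tau}*|u(s)|.
\]
Note that $\norm V_p\le C\norm{u(s)}_p$.

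Fix $x$ and $t\in I_x$. Let $\Theta=8d/\rho'$, and let $P$ be the Taylor polynomial of degree $N$ of $u(t)$ at $x$. Cauchy's estimates on discs of radius $\e\Theta R$ give
\[
 \sup_{B_x}|u(t)-P|\le\e^{C\nu}(\e\Theta)^{-N}V(x).
\]
Put $Z(t,x)=(\rho'|B_x|)^{-1}\int_{\Omega(t)\cap B_x}|u(t)|$. By Chebyshev's inequality, $|u(t)|\le2Z(t,x)$ on a set $S\subseteq B_x$ with $|S|\ge\rho'|B_x|/2$. The Remez inequality of \cite{BG} states that $\sup_B|P|\le(4d|B|/|S|)^N\sup_S|P|$ for convex bodies $B\subseteq\R^d$, measurable $S\subseteq B$ and real polynomials of degree at most $N$. It extends to complex polynomials by considering $\re(\e^{\ii\varphi}P)$. Hence
\[
 \sup_{B_x}|u(t)|\le2\Theta^NZ(t,x)+2\e^{C\nu-N}V(x).
\]
We take $N=\lceil(C+1)\nu\rceil$. Splitting the integral $u(s+\tau)=\Gamma_{s+\tau,t}*u(t)$ at distance $R$ from $x$, we obtain
\[
 |u(s+\tau,x)|\le\e^{C\nu}Z(t,x)+C\e^{-\nu}V(x)+W(t,x),
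\]
where $W(t,\cdot)=(\1_{\{|\cdot|\ge R\}}|\Gamma_{s+\tau,t}|)*|u(t)|$.

Average this inequality over $t\in I_x$, enlarge the domain of integration to $I$, and take the $\Ell^p$-norm in $x$. For all $t\in I$, Young's inequality and Lemma~\ref{lem:kernel} give $\norm{Z(t)}_p\le C\norm{u(t)}_{\Ell^p(\Omega(t))}$ and $\norm{W(t)}_p\le C\e^{-c_*\nu}\norm{u(s)}_p$. By Minkowski's inequality,
\[
 \norm{u(s+\tau)}_p\le\frac{\e^{C\nu}}\tau\int_I\norm{u(t)}_{\Ell^p(\Omega(t))}\dd t+C\e^{-c\nu}\norm{u(s)}_p.
\]
It remains to choose $R$ with $c\nu=2b$. This is admissible and gives the claim if $K_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moving}(a)]
It suffices to treat $r=1$. The function
\[
 \psi(\tau)=K_1\bigl(1+g_\tau(L(\tau))\bigr)+\log^+(1/\tau)
\]
is nonincreasing and unbounded, and $\log\psi$ is integrable. Put $\theta=(K_1+2)/(K_1+1)$, $b_k=\theta^kb_0$ with $b_0\ge1$, and $\tau_k=2|\{\psi>b_k\}|>0$. Then
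\[
 \sum_{k\ge0}\tau_k\le2\int_{\{\psi>b_0\}}\Bigl(1+\frac{\log\psi(\tau)}{\log\theta}\Bigr)\dd\tau\longrightarrow0\qquad(b_0\to\infty).
\]
Given $[T_0,T_1]$, fix $b_0$ so large that the times $t_0=T_1$, $t_{k+1}=t_k-\tau_k$ stay in this interval. Since $\psi(\tau_k)\le b_k$, Proposition~\ref{prop:weak} applies on $[t_{k+1},t_k]$ with $b=b_k$, and $1/\tau_k\le\e^{b_k}$. Thus
\[
 \e^{-(K_1+1)b_k}\norm{u(t_k)}_p\le\int_{t_{k+1}}^{t_k}\norm{u(t)}_{\Ell^p(\Omega(t))}\dd t+\e^{-(K_1+1)b_{k+1}}\norm{u(t_{k+1})}_p.
\]
Summation over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moving}(b)]
We may assume that $T=1$. Put $D=8K_0\log(8\e)$. Choose $\eps\in(0,1/2]$ and $\Theta>2$ with
\begin{equation}\label{eq:choice}
 c_*g_{2\eps}(1/2)\ge D+1,\qquad c_*g_2(\Theta-2)\ge D+1,
\end{equation}
and put $K=2(D+1)/\eps$. In Steps~1 and~2 we fix a large integer $N$ and write $R_k=K^kN$.

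\emph{Step 1: One moving hole.} The numbers $\theta_j=\frac18|\{L>4\Theta R_{2j+2}\}|$, $j\ge0$, are positive and nonincreasing. Their sum is infinite because $\log L$ is not integrable. Starting at $1$ and moving to the left, fill $[0,1]$ with finitely many blocks of lengths $\theta_0,\theta_1,\dots$, shortening the last one if necessary. Halving each block gives times $1=t_0>\dots>t_l=0$ with nonincreasing gaps $\tau_k=t_k-t_{k+1}$. For $t\in(t_{k+1},t_k]$ let
\[
 H_N(t)=\begin{cases}\BB(0,\Theta R_{k+1})\cap\{(-1)^kx_1>0\},&\eps\tau_k\le t-t_{k+1}\le2\eps\tau_k,\\ \BB(0,\Theta R_{k+1}),&\text{otherwise.}\end{cases}
\]

The complements of these sets have profile $(L,\eps/4)$. To see this, take an interval $I$ of length $\tau$ and a cube of side $L(\tau)$. If the $j$-th block has length at least $\tau/4$, then $L(\tau)>4\Theta R_{2j+2}$, so at each time in this block the hole covers at most half of the cube. In any block, each point lies outside the hole for at least the fraction $\eps/2$ of the time. We use this for the shorter blocks contained in $I$. What remains of $I$ lies in at most two blocks of length less than $\tau/4$.

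\emph{Step 2: A solution that hides in the hole.} For $k<l$ let $n_k=g_{\tau_k}(R_k)$ and $y_k=((-1)^kR_k,0,\dots,0)$. Then $n_0\ge N$ and $n_{k+1}\ge Kn_k$. We construct $f_k$, supported in $\overline\BB(y_k,R_k/2)$ and with $\norm{f_k}_p\le\e^{Dn_k}$, such that $w_k(t)=U(t,t_{k+1})f_k$ satisfies
\begin{equation}\label{eq:close2}
 \norm{w_{k+1}(t)-w_k(t)}_p\le C\e^{-n_k},\qquad t\ge t_{k+1}+\eps\tau_{k+1}.
\end{equation}
Let $f_0$ be the translate by $y_0$ of a fixed function of norm one in $\mathrm C_{\mathrm c}^\infty(\BB(0,1))$. Given $f_k$ with $k\le l-2$, apply Proposition~\ref{prop:pole} with
\[
 (s',s,t)=(t_{k+2},t_{k+1},t_{k+1}+\eps\tau_{k+1}),\qquad y=y_{k+1}-y_k,\qquad\beta=R_{k+1}/4,
\]
and with $n$ chosen so that $R=2R_{k+1}$. Then $n_{k+1}\le\nu\le4n_{k+1}$ and $n=\eps\nu/(1+\eps)\ge(D+1)n_k$. In particular, the hypothesis on $n$ holds for large $N$. Moreover, $\log\norm\kappa\le Dn_{k+1}/2$. Hence $f_{k+1}=\kappa*f_k$ has the required properties.

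By \eqref{eq:offdiag} and \eqref{eq:choice}, the norm of $w_k(t)$ is at most $C\e^{-n_k}$ outside $\BB(0,\Theta R_k)$ for $0\le t-t_{k+1}\le2\tau_k$. The same bound holds on $\{(-1)^kx_1\le0\}$ for $0\le t-t_{k+1}\le2\eps\tau_k$. Let $u=w_{l-1}$, which is a solution on $[0,1]$, and put $\tau_l=0$. By \eqref{eq:close2}, $\norm{u(t)-w_k(t)}_p\le C\e^{-N}$ for $t\ge t_{k+1}+\eps\tau_{k+1}$. For $t\in(t_{k+1},t_k]$ we compare $u$ with $w_k$ if $t\ge t_{k+1}+\eps\tau_{k+1}$, and with $w_{k+1}$ otherwise. This gives
\[
 \sup_{t\in(0,1]}\norm{u(t)}_{\Ell^p(\R^d\setminus H_N(t))}\le C\e^{-N},\qquad\norm{u(1)}_p\ge\inf_{s\in[0,1]}\norm{U(1,s)f_0}_p-C\e^{-N}.
\]
The infimum does not depend on $N$. It is positive because $s\mapsto U(1,s)f_0$ is continuous and never zero.

\emph{Step 3: Combining the holes.} All sets $H_N(t)$ lie in a ball $\BB(0,r_N)$. For all large $N$, choose $z_N$ on the first axis such that $\BB(z_N,r_N)$ lies to the right of the preceding balls, at distance at least $4\sum_{N'\le N}r_{N'}$. Let
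\[
 \Omega(t)=\R^d\setminus\bigcup_N(z_N+H_N(t)).
\]
If a cube meets at least two of the balls, then they cover at most half of it, as one sees by projecting onto the first axis. All other cubes are dealt with by Step~1. So the family has profile $(L,\eps/4)$. The translates by $z_N$ of the solutions from Step~2 rule out observability.
\end{proof}

\begin{example}\label{ex:dilation}
Let $d=1$ and $\vartheta>0$. As in \cite{BEP}, put
\[
 \Omega(t)=\sqrt{1+2\vartheta t}\;\Omega_0,\qquad\Omega_0=[-1,1]\cup\bigcup_{n\ge1}\pm(n^2,n^2+n).
\]
No $\Omega(t)$ is thick. However, for $R\ge1$, the set $\Omega_0$ fills at least a quarter of every interval in $[-R,R]$ of length at least $24\sqrt R$. Let $\phi(t)=(1+2\vartheta t)^{-1/2}$, which is bi-Lipschitz on $[0,T]$, and let $I$ be a time interval of length $\tau$.

If $|x|\ge C_1\tau^{-2}$ with $C_1$ large, then $x\phi(I)$ has length at least $24\sqrt{|x|}$. Hence $x\in\Omega(t)$ for a fixed fraction of the times in $I$. Now let $Q$ be an interval of length $C_2/\tau$ that contains a point with $|x|<C_1\tau^{-2}$. For large $C_2$, the observation above applies to $\phi(t)Q$, so $\Omega(t)$ fills a quarter of $Q$ at all times. Thus the family has a profile with $L(\tau)=C_2/\tau$, and so does its time reversal. By Theorem~\ref{thm:moving}(a) and duality, the heat equation is null-controllable from $(\Omega(t))$ in every time $T>0$.
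\end{example}

\subsection{Dependence on the Operator}
Thickness and mean thickness make no reference to the operator and are invariant under bi-Lipschitz maps of $\R^d$. Observability from moving sets has neither property.

\begin{thm}\label{thm:nogo}
Let $d=T=1$ and $p=r=2$. There are a family $(\Omega(t))$, a bi-Lipschitz bijection $\Psi$ of $\R$, and a positive step function $a$ such that, on $[0,1]$,
\begin{enumerate}[(a)]
\item $\dot u=\partial_x^2u$ is observable from $(\Omega(t))$;
\item $\dot u=\partial_x^2u$ is not observable from $(\Psi(\Omega(t)))$;
\item $\dot u=a(t)\partial_x^2u$ is not observable from $(\Omega(t))$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\ell\ge3$ and $N\ge1$, consider the disjoint intervals $H_N=\ell4^N+(-N,N)$ and $H_N'=H_N+\ell N$. For $0<\eps\le1/3$ let
\[
 \Omega_{\ell,\eps}(t)=\begin{cases}\R\setminus\bigcup_NH_N,&0\le t\le\eps,\\ \emptyset,&\eps<t<1-\eps,\\ \R\setminus\bigcup_NH_N',&1-\eps\le t\le1.\end{cases}
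\]
Steps~1 and~2 concern the heat equation.

\emph{Step 1: For fixed $\ell$ and small $\eps$, observability fails.} Let $f$ be a fixed function of norm one in $\mathrm C_{\mathrm c}^\infty((-1,1))$, translated to the centre of $H_N'$, and let $w(t)=U(t,1/2)f$. Apply Proposition~\ref{prop:pole} with $(s',s,t)=(0,1/2,2/3)$, $n=3\ell^2N^2/8$, $y=-\ell N$ and $\beta=N/2$. Then $R=\ell N$. The function $u_0=\kappa*f$ is supported within distance $N/2+1$ of the centre of $H_N$, and $\norm{u_0}_2\le\e^{C_\ell N^2}$. For $t\le\eps$ and $N\ge3$, \eqref{eq:offdiag} gives
\[
 \norm{u(t)}_{\Ell^2(\R\setminus H_N)}\le C\exp\bigl(C_\ell N^2-c_*(N/2-1)^2/\eps\bigr).
\]
This tends to zero as $N\to\infty$ if $\eps$ is small. Uniformly for $t\ge2/3$, both $\norm{u(t)-w(t)}_2$ and $\norm{w(t)}_{\Ell^2(\R\setminus H_N')}$ tend to zero, while $\norm{w(1)}_2$ is a positive constant.

\emph{Step 2: For fixed $\eps$ and large $\ell$, observability holds.} By duality, it suffices to steer each $v_0\in\Ell^2(\R)$ to zero by a source supported in $\Omega_{\ell,\eps}(1-t)$ whose $\Ell^2$-norm is at most a constant times $\norm{v_0}_2$. We use cutoffs. If $\dot v-v_{xx}=h$, then $\chi v$ has the source $\chi h+(\dot\chi-\chi_{xx})v-2\chi_xv_x$. If $\chi$ and these derivatives are bounded, the energy estimate bounds this source in $\Ell^2$ by the initial value of $v$ and by $h$. Write $jH_N$ for the interval concentric with $H_N$ and $j$ times as long.

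On $[0,\eps]$, multiply the free solution by $1-t\zeta(x)/\eps$, where $\zeta=0$ on $\bigcup_NH_N'$ and $\zeta=1$ at distance at least $1$ from this set. The resulting source is admissible, and the state at time $\eps$ is supported at distance at least $(\ell-4)N$ from $2H_N$. After free evolution up to time $1-\eps$, we reach a state $v_1$ with $\norm{v_1}_2\le C\norm{v_0}_2$ and, by \eqref{eq:offdiag},
\[
 \norm{v_1}_{\Ell^2(2H_N)}\le C\e^{-c_*(\ell-4)^2N^2}\norm{v_0}_2.
\]

On $[1-\eps,1]$ we treat the parts of $v_1$ separately. For the part outside $\bigcup_N2H_N$, multiply its free evolution by $(1-t)\widetilde\zeta(x)/\eps$, where $\widetilde\zeta=0$ on $\bigcup_NH_N$ and $\widetilde\zeta=1$ outside $\bigcup_N2H_N$. The part $\1_{2H_N}v_1$ can be steered to zero from $\R\setminus H_N$ in time $\eps$ at cost $\e^{CN^2/\eps}$. This follows by duality and parabolic scaling from Remark~\ref{rem:cost}, applied to the thick set $\R\setminus(-1,1)$ and the time $\eps/N^2$. Multiply this controlled solution by a cutoff that equals $1$ on $2H_N$ and is supported in $3H_N$. The new source avoids all the intervals $H_{N'}$, $N'\ge1$. For large $\ell$, the series $\sum_N\exp(CN^2/\eps-c_*(\ell-4)^2N^2)$ converges, and the sum of all these sources is the required control.

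\emph{Step 3: Conclusion.} Choose $\eps_1$ by Step~1 for $\ell=3$. Then choose $\ell$ by Step~2 for $\eps_1$, and finally $\eps_2$ by Step~1 for this $\ell$. The family $\Omega=\Omega_{\ell,\eps_1}$ satisfies (a). The intervals $H_N,H_N'$ for the parameters $\ell$ and $3$ have the same lengths and comparable gaps. Hence a piecewise affine bi-Lipschitz map $\Psi$ takes $\Omega_{\ell,\eps_1}(t)$ to $\Omega_{3,\eps_1}(t)$, which gives (b). Let $\phi$ be the piecewise affine increasing bijection of $[0,1]$ with $\phi(\eps_1)=\eps_2$ and $\phi(1-\eps_1)=1-\eps_2$. The change of time $\phi$ turns $\dot u=\phi'(t)\partial_x^2u$, observed from $\Omega$, into the heat equation observed from $\Omega_{\ell,\eps_2}$. This gives (c) with $a=\phi'$.
\end{proof}

\appendix
\section{Kernel Estimates and Approximation of Fundamental Solutions}\label{app}

We write $\zeta=\xi+\ii\eta\in\C^d$. By ellipticity and Young's inequality, there are $0<c_0\le C_0$ such that, for almost all $t$,
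\begin{equation}\label{eq:symbol}
 \re\fa(t,\zeta)\ge c_0|\xi|^m-C_0(1+|\eta|^m),\qquad|\fa(t,\zeta)|\le C_0(1+|\xi|^m+|\eta|^m).
\end{equation}

\subsection{Kernel Estimates}
Let $H$ be entire with $|H(\zeta)|\le\exp(-c_1\sigma|\xi|^m+C_1\sigma|\eta|^m)$. Shifting the contour of integration by $\ii\eta$ gives $|\cF^{-1}H(x)|\le C\sigma^{-d/m}\exp(-x\cdot\eta+C_1\sigma|\eta|^m)$. Taking for $\eta$ a small multiple of $(|x|/\sigma)^{1/(m-1)}x/|x|$, we obtain
\begin{equation}\label{eq:shift}
 |\cF^{-1}H(x)|\le C\sigma^{-d/m}\e^{-cg_\sigma(x)},
\end{equation}
with constants depending only on $c_1$, $C_1$, $m$ and $d$.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
For $y\in\R^d$ we have $\Gamma_{t,s}(\cdot+\ii y)=\cF^{-1}(\e^{-y\cdot\zeta-\Phi_{t,s}(\zeta)})$ and $|y||\xi|\le\frac{c_0}2\sigma|\xi|^m+Cg_\sigma(y)$. So \eqref{eq:symbol} and \eqref{eq:shift} give \eqref{eq:kernel} for $z=\ii y$. The general case follows from $g_\sigma(x)\le2g_\sigma(x+\re z)+2g_\sigma(\re z)$. Integration over $|x|\ge R$ and Young's inequality give the remaining assertions.
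\end{proof}

\subsection{Moving the Pole}
\begin{proof}[Proof of Proposition~\ref{prop:pole}]
We solve the equation backwards on low frequencies, truncate the result in space, and replace it by a measure on $\overline\BB(y,\beta)$ with the same moments of low order. The constants $A_1,A_2,A_3$ are chosen large in this order, and $c,C$ may depend on those already fixed.

\emph{Step 1: Frequency cutoff.} Let $\Lambda=(n/\delta)^{1/m}$, so that $\delta\Lambda^m=n$ and $\tau\Lambda^m=\nu$. Put $A_0=2^{m-1}(C_0+1)$. Let $\varphi(\zeta)$ be the multiple of $\exp(-4A_0\tau(\zeta\cdot\zeta)^{m/2})$ with integral one over $\R^d$, and define the entire function
\[
 \chi(\zeta)=\int_{|\xi'|\le A_1\Lambda}\varphi(\zeta-\xi')\dd\xi'.
\]
By analytic continuation, $1-\chi(\zeta)$ is the corresponding integral over $|\xi'|>A_1\Lambda$. Since $\re(\zeta\cdot\zeta)^{m/2}\ge\frac12|\xi|^m-C|\eta|^m$, we get, with $C$ independent of $A_1$,
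\begin{align}
 |\chi(\zeta)|&\le C\exp\bigl(C\tau|\eta|^m-A_0\tau(|\xi|-A_1\Lambda)_+^m\bigr),\label{eq:chi1}\\
 |1-\chi(\zeta)|&\le C\exp\bigl(C\tau|\eta|^m-A_0\tau(A_1\Lambda-|\xi|)_+^m\bigr).\label{eq:chi2}
\end{align}
Let $|\eta|\le\tau^{-1/m}$. Using \eqref{eq:symbol} and \eqref{eq:chi2}, and distinguishing whether or not $|\xi|\le A_1\Lambda/2$, we find
\[
 |(1-\chi(\zeta))\e^{-\Phi_{t,s}(\zeta)}|\le C\exp\bigl(-cA_1^mn-\tfrac{c_0}2\delta|\xi|^m\bigr).
\]
A contour shift with $\eta=\tau^{-1/m}x/|x|$ bounds the inverse Fourier transform of this function at $x$ by $C\delta^{-d/m}\exp(-cA_1^mn-\tau^{-1/m}|x|)$. Let $v=\cF^{-1}(\chi\e^{\Phi_{s,s'}})$, where $\Phi_{s,s}=0$. Then $\Gamma_{t,s'}*v=\cF^{-1}(\chi\e^{-\Phi_{t,s}})$. As $\tau/\delta\le\e^n$ and $n\ge1$, a large $A_1$ gives
\begin{equation}\label{eq:err1}
 \norm{\Gamma_{t,s'}*v-\Gamma_{t,s}}_1\le C(\tau/\delta)^{d/m}\e^{-cA_1^mn}\le\e^{-n}/3.
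\end{equation}

\emph{Step 2: Spatial truncation.} We have $(|\xi|-A_1\Lambda)_+^m\ge2^{1-m}|\xi|^m-(A_1\Lambda)^m$. By \eqref{eq:symbol}, \eqref{eq:chi1} and the choice of $A_0$,
\[
 |\chi(\zeta)\e^{\Phi_{s,s'}(\zeta)}|\le\exp\bigl(C\nu-\tau|\xi|^m+C\tau|\eta|^m\bigr).
\]
Hence $|v(x)|\le\tau^{-d/m}\e^{C\nu-cg_\tau(x)}$ by \eqref{eq:shift}. Let $R_1=A_2R$ with $A_2\ge2$, and $v_1=\1_{\BB(y,R_1)}v$. Since $|y|\le R$ and $g_\tau(R)=\nu\ge n$, a large $A_2$ gives
\begin{equation}\label{eq:err2}
 \norm{v_1}_1\le\e^{C\nu},\qquad\norm{\Gamma_{t,s'}*(v-v_1)}_1\le\e^{C\nu-c(A_2-1)\nu}\le\e^{-n}/3.
\end{equation}

\emph{Step 3: Matching moments.} Let $N=\lceil A_3\nu\rceil$. Chebyshev's growth bound on lines through $y$ shows that every polynomial $P$ of degree at most $N$ satisfies
\[
 \sup_{\overline\BB(y,R_1)}|P|\le(2R_1/\beta)^N\sup_{\overline\BB(y,\beta)}|P|.
\]
By the Hahn--Banach and Riesz theorems, there is a measure $\kappa$ on $\overline\BB(y,\beta)$ with $\int P\dd\kappa=\int Pv_1\dd x$ for all such $P$ and with
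\[
 \norm\kappa\le(2R_1/\beta)^N\norm{v_1}_1.
\]
By \eqref{eq:kernel}, the map $h(z)=\Gamma_{t,s'}(\cdot-y-z)$ is entire from $\C^d$ to $\Ell^1(\R^d)$, and $\norm{h(z)}_1\le C\e^{Cg_\tau(z)}$. By Cauchy's estimates, its homogeneous Taylor terms at the origin obey $\norm{h_j(z)}_1\le\e^{C\nu}(|z|/(2\e R_1))^j$. We have
\[
 \Gamma_{t,s'}*(\kappa-v_1)=\sum_{j\ge0}\int h_j(x-y)\,\bigl(\mathrm d\kappa(x)-v_1(x)\dd x\bigr),
\]
and the terms with $j\le N$ vanish. Therefore, for large $A_3$,
\[
 \norm{\Gamma_{t,s'}*(\kappa-v_1)}_1\le\e^{C\nu}\sum_{j>N}\Bigl(\Bigl(\frac{2R_1}\beta\Bigr)^N\Bigl(\frac\beta{2\e R_1}\Bigr)^j+(2\e)^{-j}\Bigr)\le\e^{C\nu-N}\le\e^{-n}/3.
\]
Together with \eqref{eq:err1} and \eqref{eq:err2}, this proves the approximation. Finally, $\norm\kappa\le(2A_2R/\beta)^N\e^{C\nu}\le(\e R/\beta)^{K_0\nu}$ for a suitable $K_0$.
\end{proof}

\end{document}
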